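\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\divisor}{div}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\DHp}{(\mathcal{D},\mathcal{H})}
\newcommand{\Lfour}{\Lambda^{(4)}_{\mathcal{D},\mathcal{H}}}

\begin{document}
\title[Smoothing Limit Linear Series of Rank One by Plumbing]{A Direct Proof of the Smoothing Criterion for Limit Linear Series of Rank One on Saturated Metrized Complexes}
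\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Luo and Manjunath for smoothing a limit linear series of rank one on a saturated metrized complex. The smoothing is written down explicitly. The curve is a plumbing of the given residue curves, and the pencil is obtained by rescaling the given functions and adding constants, for which we have a closed formula. No harmonic morphisms, modifications or lifting theorems for covers are used. As applications, we realize every globally compatible tree by a smoothing and recover the smoothing theorem in compact type.
\end{abstract}

\maketitle

\section{Introduction}

A saturated metrized complex is a metric graph $\Gamma$ carrying an algebraic curve $C_p$ at each of its points. When a smooth curve with a pencil degenerates to such an object, it leaves behind a divisor $\mathcal{D}$ and a two-dimensional space $H_p$ of functions on every $C_p$. Luo and Manjunath \cite{LM18} determined which data $\DHp$, with $\mathcal{H}=\{H_p\}_{p\in\Gamma}$, arise in this way. The purpose of this paper is to prove their theorem by a direct construction.

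{\bf Context and Motivation:} Limit linear series were introduced by Eisenbud and Harris \cite{EH86} on curves of compact type, and extended to metrized complexes by Amini and Baker \cite{AB15}. Since the work of Harris and Mumford \cite{HM82}, the usual way to smooth a series of rank one has been to complete it to a cover of a degenerate rational curve and then to deform the cover. For metrized complexes, the second step is the lifting theorem of Amini, Baker, Brugall\'e and Rabinoff \cite{ABBR15}, which extends results of Sa\"idi and Wewers and rests on the theory of the tame fundamental group. Both \cite{LM18} and the smoothing theorem of Amini and Gierczak for combinatorial $g^1_d$'s \cite{AG22} depend on it. A lifting theorem for covers controls the branch points, however, and the smoothing problem asks only for one function. We show that this function can be written down.

\subsection{The Smoothing Criterion}
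The following statement combines the two versions of the criterion \cite[Theorems 1.1 and 2.6]{LM18}. Its terms are defined in Section~\ref{S:notions}.

\begin{theorem}[{\bf Smoothing Criterion}, Luo--Manjunath]\label{T:main}
For a pre-limit $g^1_d$ (in particular, for a limit $g^1_d$) represented by $\DHp$ on a saturated metrized complex, the following are equivalent:
\begin{enumerate}
\item $\DHp$ is smoothable.
\item The space of trees $\Lfour$ is nonempty.
\item $\DHp$ is diagrammatic and solvable, and satisfies the intrinsic global compatibility conditions.
\end{enumerate}
\end{theorem}

The main implication is $(3)\Rightarrow(1)$. In \cite{LM18} one constructs a bifurcation tree, glues its branches according to a system of partitions, and makes the result the target of a pseudo-harmonic morphism. One then modifies the source until the morphism is harmonic, applies the lifting theorem, and restores the base points.

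Our argument replaces these steps by one formula and one gluing. Condition (3) supplies a function $\rho$ on $\Gamma$, functions $g_p\in H_p$, and a label in the residue field for each component of each set $\{\rho>c\}$. Take whole level sets of $\rho$ as vertices, so that every edge joins consecutive levels. For a vertex $v$, let $\eta_c(v)$ be the label of the component of $\{\rho>c\}$ containing $v$, and put
\[
f_v=\sum_{c<\rho(v)}\eta_c(v)\,\varpi^{c}\;+\;\varpi^{\rho(v)}g_v ,
\]
where $c$ runs over the levels of the vertices and $\varpi^c$ is a scalar of valuation $c$. When the curves $C_v$ are plumbed together in coordinates that make the $g_v$ monomial up to a constant, the functions $f_v$ agree exactly on the overlaps. They define the required pencil. The only outside inputs are the standard facts about analytic curves in Appendix~\ref{S:app}: their local structure, the slope formula, and the algebraicity of proper curves.

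Several ingredients have precedents. For $(1)\Rightarrow(2)$ we use the same tree as \cite{LM18}, the image of $\Gamma$ in the Berkovich line, but we read off its properties from the slope formula. Plumbing is classical, monomial coordinates at the nodes are the local model of admissible covers \cite{HM82}, and curves with a prescribed metrized complex are constructed in \cite[Theorem 3.24]{ABBR15}. Differentials on level graphs are smoothed by plumbing in \cite{BCGGM18}, and by non-archimedean gluing by Temkin and Tyomkin \cite{TT22}. The latter explain the global residue condition by auxiliary scalars in the ground field, and our additive constants play a similar role. Over $\mathbb{C}$, Benirschke \cite{Ben20} smooths twisted rational functions under a related condition on their values at the nodes, using the boundary theory of linear subvarieties of strata. The contribution here is the formula for $f_v$, and the observation that after subdivision along level sets it needs no correction terms and no deformation of the pairs $(C_v,g_v)$.

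\subsection{Applications}
The construction gives two further results of \cite{LM18} with little extra work. Every tree in $\Lfour$ comes from a smoothing (Corollary~\ref{C:trees}), and every diagrammatic series is smoothable when $\Gamma$ is a tree (Corollary~\ref{C:compact}).

\subsection{Outline of the Paper}
Section~\ref{S:notions} recalls the definitions. Section~\ref{S:tree} attaches a tree to a smoothing. Section~\ref{S:proof} proves Theorem~\ref{T:main}, and Section~\ref{S:appl} contains the applications. From \cite{LM18} we use definitions only.

\section{Notions Entering the Smoothing Criterion}\label{S:notions}

As in \cite{LM18}, $\KK$ is a complete algebraically closed field with a surjective valuation $\val:\KK^\times\to\RR$, valuation ring $R$, and residue field $\kappa$ of characteristic $0$. We fix
\begin{itemize}
\item an embedding $\kappa\subset R$ splitting the residue map, and
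\item a homomorphism $\RR\to\KK^\times$, $s\mapsto\varpi^s$, with $\val\varpi^s=s$.
\end{itemize}
For the first, take a maximal subfield of $R\supset\mathbb{Q}$. It is algebraically closed because $R$ is integrally closed in $\KK$. It maps onto $\kappa$ because a lift of a transcendental residue would generate a larger subfield of $R$. The second exists because $R^\times$ is divisible.

\subsection{Saturated Metrized Complexes and Smoothability}
A \emph{saturated metrized complex} $\mathfrak{C}$ consists of a compact connected metric graph $\Gamma$, a smooth projective connected $\kappa$-curve $C_p$ for each $p\in\Gamma$, rational for all but finitely many $p$, and injections $\red_p:\Tan_\Gamma(p)\to C_p(\kappa)$ from the sets of tangent directions. The points $\red_p(t)$ are called \emph{marked}. An isomorphism is an isometry of graphs together with an isomorphism of the corresponding marked curves for each $p$.

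A \emph{pre-limit $g^1_d$} on $\mathfrak{C}$ is represented by a pair $\DHp$. Here $\mathcal{D}=\{D_p\}$ is a family of effective divisors on the curves $C_p$, of total degree $d$, and $\mathcal{H}=\{H_p\}$ is a family of two-dimensional subspaces $H_p\subset\kappa(C_p)$. A \emph{limit $g^1_d$} is a pre-limit $g^1_d$ satisfying a rank condition that we will not need.

A $g^1_d$ on a smooth projective connected curve $X/\KK$ is represented by a member $D$ of the pencil and the corresponding space of functions $H=\langle1,f\rangle\subset H^0(X,\mathcal{O}(D))$. The normalization $1\in H$ is that of \cite[Section 3.3]{LM18}. Skeleta, specialization and reduction are recalled in Appendix~\ref{A:skeleta}.

\begin{definition}[{\bf Smoothable}]
The pair $\DHp$ is \emph{smoothable} if there are such $X$, $D$ and $H$, and an isomorphism of $\mathfrak{C}$ with the complex of a skeleton of $X^\an$, under which $D$ specializes to $\mathcal{D}$ and $H$ reduces to $H_p$ at every $p\in\Gamma$.
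\end{definition}

\subsection{Diagrams and Solvability}
Suppose that $H_p=\langle1,g\rangle$. For $t\in\Tan_\Gamma(p)$ and $x=\red_p(t)$, the \emph{multiplicity} of $t$ is
\[
m(p,t)=\begin{cases}\ord_x(g)&\text{if $x$ is a pole of $g$,}\\ \ord_x(g-g(x))&\text{otherwise.}\end{cases}
\]
It is a nonzero integer independent of $g$. We call $t$ \emph{outgoing} if $m(p,t)>0$.

\begin{definition}[{\bf Diagrammatic and Solvable}]\label{D:diag}
The pair $\DHp$ is \emph{diagrammatic} if, for every $p\in\Gamma$:
\begin{enumerate}
\item[(a)] $H_p=\langle1,g\rangle$ for some $g$, and $D_p$ contains no marked point;
\item[(b)] $\ord_x(g)\geq-D_p(x)$ at every unmarked point $x\in C_p$;
\item[(c)] at all points $q\ne p$ close enough to $p$ in a direction $t$, the multiplicity is $m(p,t)$ in the direction away from $p$ and $-m(p,t)$ in the direction towards $p$.
\end{enumerate}
It is \emph{solvable} if moreover there is a continuous piecewise affine function $\rho:\Gamma\to\RR$ whose slope along every $t\in\Tan_\Gamma(p)$ is $m(p,t)$.
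\end{definition}

In the language of \cite{LM18}, conditions (a), (b) and (c) say that the pair is refined, that $\mathcal{D}$ and $\mathcal{H}$ are compatible, and that the local diagrams form a global diagram. Note that the existence of $\rho$ implies (c).

\subsection{Intrinsic Global Compatibility Conditions}
Let $\DHp$ be solvable, with solution $\rho$. By a \emph{collection} we mean a family $G=\{g_p\}_{p\in\Gamma}$ of nonconstant functions $g_p\in H_p$. An outgoing direction $t$ at $p$ has \emph{level} $\rho(p)$ and \emph{value}
\[
G(t)=g_p(\red_p(t))\in\kappa .
\]

\begin{definition}[{\bf Intrinsic Global Compatibility}]
A collection $G$ is \emph{admissible} if $G(t)=G(t')$ whenever $t$ and $t'$ are outgoing directions of the same level $c$ that point into the same connected component of $\{\rho>c\}$. The \emph{intrinsic global compatibility conditions} hold if an admissible collection exists.
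\end{definition}

\begin{remark}
In \cite{LM18} the hypothesis on $t$ and $t'$ is that they have the same image in the bifurcation tree, whose points are the components of the closed superlevel sets of $\rho$. This means that, for all small $\delta>0$, the points of level $c+\delta$ along $t$ and $t'$ lie in one component of $\{\rho\geq c+\delta\}$. Since $\rho$ attains its minimum on any path, this is the hypothesis stated above.
\end{remark}

\subsection{Partition Trees and the Space \texorpdfstring{$\Lfour$}{Lambda(4)}}
A \emph{partition tree} is a rooted metric tree $T$ with a continuous surjection $\pi:\Gamma\to T$ with finite fibers, such that $\pi(p)$ lies at distance $\rho(p)-\min\rho$ from the root. We call $\rho(p)$ the \emph{height} of $\pi(p)$. An outgoing direction $t$ at $p$ maps to a direction $\pi_*t$ at $\pi(p)$ pointing away from the root.

\begin{definition}[{\bf Globally Compatible Trees}]
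A partition tree is \emph{globally compatible} with $\DHp$ via a collection $G$ if, for all outgoing directions $t$ at $p$ and $t'$ at $p'$ with $\pi(p)=\pi(p')$,
\begin{equation}\label{E:compat}
G(t)=G(t')\iff\pi_*t=\pi_*t'.
\end{equation}
The space $\Lfour$ consists of the partition trees that are globally compatible via some $G$. By convention it is empty unless $\DHp$ is diagrammatic and solvable.
\end{definition}

\section{The Partition Tree of a Smoothing}\label{S:tree}

For $a\in\KK$ and $s\in\RR$, let $B(a,s)=\{b\in\KK:\val(b-a)\geq s\}$. These discs are the points of an $\RR$-tree, in which each line $s\mapsto B(a,s)$ is isometrically embedded and the path between two discs passes through the smallest disc containing both \cite[Chapter 2]{BR10}.

Let $(D,H)$ be a $g^1_d$ on $X$ with $H=\langle1,f\rangle$, let $\Gamma$ be a skeleton of $X^\an$, and let $\DHp$ be the induced pair. Write $\val_p$ for the valuation of $\KK(X)$ at $p\in\Gamma$, and $[h]_p\in\kappa(C_p)$ for the residue of $\varpi^{-\val_p(h)}h$. Define
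\[
B_p=\{a\in\KK:[f-a]_p\text{ is nonconstant}\}.
\]

\begin{lemma}\label{L:disc}
The set $B_p$ is nonempty. For any $a\in B_p$ we have $H_p=\langle1,[f-a]_p\rangle$ and $B_p=B(a,\rho(p))$, where $\rho(p):=\val_p(f-a)$ does not depend on $a$.
\end{lemma}

\begin{proof}
Since $\KK(X)$ is finite over $\KK(f)$, the field $\kappa(C_p)$ is algebraic over the residue field of $\KK(f)$. So $[h]_p$ is nonconstant for some $h\in\KK(f)$, and factoring $h$ shows that $g=[f-a]_p$ is nonconstant for some $a$. For any such $a$, the functions $1$ and $g$ are linearly independent over $\kappa$, so leading terms cannot cancel in $\alpha+\beta(f-a)$. The reduction of this function therefore lies in $\langle1,g\rangle$, and for $\beta=1$ it is nonconstant exactly when $\val\alpha\geq\val_p(f-a)$.
\end{proof}

\begin{proposition}\label{P:tree}
The pair $\DHp$ is diagrammatic and solvable with solution $\rho$, and $T=\{B_p:p\in\Gamma\}$, with the map $\pi(p)=B_p$, belongs to $\Lfour$.
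\end{proposition}

\begin{proof}
Choose one element $a_B$ of each disc $B\in T$, and put $g_p=[f-a_{B_p}]_p$. Condition (a) of Definition~\ref{D:diag} holds by Lemma~\ref{L:disc} and because points of $X(\KK)$ specialize to unmarked points. Condition (b) follows from $\divisor(f-a_{B_p})\geq-D$ and the slope formula (Appendix~\ref{A:slope}).

Given $t\in\Tan_\Gamma(p)$, let
\[
b_t=a_{B_p}+G(t)\,\varpi^{\rho(p)}\ \text{ if $t$ is outgoing},\qquad b_t=a_{B_p}\ \text{ otherwise}.
\]
Then $[f-b_t]_p$ is $g_p-G(t)$ or $g_p$ respectively, so it has order $m(p,t)$ at $\red_p(t)$. By the slope formula, $q\mapsto\val_q(f-b_t)$ has slope $m(p,t)\neq0$ on a short segment leaving $p$ along $t$. By the slope formula at a point $q$ of this segment, $[f-b_t]_q$ has a zero or a pole, so it is nonconstant. Hence, on this segment,
\begin{equation}\label{E:local}
B_q=B(b_t,\rho(q))\quad\text{and}\quad\rho\text{ is affine of slope }m(p,t).
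\end{equation}
By compactness, finitely many such segments cover $\Gamma$. Thus $\rho$ is a solution, $\pi$ is continuous with finite fibers, and $T$ is a connected finite union of segments in the tree of discs, hence a metric tree.

Being connected, $T$ contains the smallest disc containing any two of its members. So a disc of $T$ with minimal $\rho$ contains all the others. Take it as the root; its distance to $B_p$ is $\rho(p)-\min\rho$. Finally, let $t$ and $t'$ be outgoing at $p$ and $p'$, with $B_p=B_{p'}$. By \eqref{E:local}, $\pi_*t=\pi_*t'$ if and only if $\val(b_t-b_{t'})>\rho(p)$, that is, if and only if $G(t)=G(t')$.
\end{proof}

\section{Proof of the Smoothing Criterion}\label{S:proof}

Suppose that $\DHp$ is solvable with solution $\rho$. Call a finite set $V\subset\Gamma$ \emph{adapted} if it contains every point $p$ at which the valence is not two, $\rho$ is not locally affine, $C_p$ is not rational, or $D_p\neq0$. Then $\rho$ is affine and nonconstant on each edge determined by $V$, so there are no loop edges. Parallel edges are allowed. We write $e=vw$ for an edge with endpoints $v$ and $w$, where $\rho(v)<\rho(w)$, and we write $x_{v,e}\in C_v$ and $x_{w,e}\in C_w$ for its marked points.

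\begin{proof}[Proof of Theorem~\ref{T:main}]
$(1)\Rightarrow(2)$: This is Proposition~\ref{P:tree}.

$(2)\Rightarrow(3)$: Let $(T,\pi)$ be globally compatible via $G$. Let $t$ and $t'$ be outgoing directions of level $c$ that point into one component $W$ of $\{\rho>c\}$. The connected set $\pi(W)$ lies in one component of the part of $T$ of height greater than $c$. Since $T$ is a tree, exactly one direction at height $c$ points into that component. Hence $\pi_*t=\pi_*t'$, and $G(t)=G(t')$ by \eqref{E:compat}. So $G$ is admissible.

$(3)\Rightarrow(1)$: Let $G$ be admissible. Choose a finite set $L\subset\rho(\Gamma)$ containing the values of $\rho$ on some adapted set, and put $V=\rho^{-1}(L)$. This set is finite because $\rho$ has no zero slope, and it is adapted. For $c\in L$ and $p\in\Gamma$ with $\rho(p)>c$, let $\eta_c(p)\in\kappa$ be the common value of $G$ on the outgoing directions of level $c$ that point into the component of $\{\rho>c\}$ containing $p$. Such directions exist because $\Gamma$ is connected. Set
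\begin{equation}\label{E:centers}
a_p=\sum_{c\in L,\ c<\rho(p)}\eta_c(p)\,\varpi^c\ \in\KK .
\end{equation}
Let $e=vw$ be an edge. No element of $L$ lies strictly between $\rho(v)$ and $\rho(w)$, since the interior of $e$ contains no vertex. For $c<\rho(v)$, the edge lies in $\{\rho>c\}$, so $\eta_c(w)=\eta_c(v)$. For $c=\rho(v)$, the edge leads from $v$ into the component containing $w$, so $\eta_c(w)=g_v(x_{v,e})$. Therefore
\begin{equation}\label{E:edge}
a_w=a_v+g_v(x_{v,e})\,\varpi^{\rho(v)}\qquad\text{for every edge }e=vw .
\end{equation}
The next proposition turns this identity into a smoothing.
\end{proof}

\begin{proposition}[{\bf Plumbing}]\label{P:plumb}
Let $\DHp$ be diagrammatic and solvable, and let $V$ be adapted. If there are nonconstant $g_v\in H_v$ and scalars $a_v\in\KK$, for $v\in V$, that satisfy \eqref{E:edge}, then $\DHp$ is smoothable.
\end{proposition}

\begin{proof}
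Let $e=vw$ be an edge, with length $\ell=\ell_e$ and slope $m>0$, so that $\rho(w)=\rho(v)+m\ell$. By solvability, $g_v-g_v(x_{v,e})$ has order $m$ at $x_{v,e}$, and $g_w$ has order $-m$ at $x_{w,e}$. Invertible power series over $\kappa$ have $m$-th roots, so there are formal uniformizers $z=z_{v,e}$ and $u=z_{w,e}$ at these two points with
\begin{equation}\label{E:normal}
g_v=g_v(x_{v,e})+z^m,\qquad g_w=u^{-m}.
\end{equation}

\emph{The curve.} In the constant curve $(C_v\otimes_\kappa\KK)^\an$, each $z_{v,e}$ is a coordinate on the residue disc of $x_{v,e}$ (Appendix~\ref{A:constant}). Remove the closed disc $\{\val z_{v,e}\geq\ell_e\}$ for every edge $e$ at $v$. What remains is a connected open set $Y_v$ containing pairwise disjoint annuli $\{0<\val z_{v,e}<\ell_e\}$. For each edge $e=vw$, identify its annuli in $Y_v$ and $Y_w$ by
\begin{equation}\label{E:glue}
zu=\varpi^{\ell}.
\end{equation}
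Call the resulting annulus $A_e$ and the glued analytic space $Y$. There are no triple overlaps, and $Y$ is connected because $\Gamma$ is.

Define $\tau:Y\to\Gamma$ by sending a point of $A_e$ to the point of $e$ at distance $\val z$ from $v$, and the remaining points of each $Y_v$ to $v$. This map is continuous: a small open ball around $v$ has as preimage the complement of finitely many closed discs in $(C_v\otimes\KK)^\an$. Two points with the same image lie in a common $Y_v$, so $Y$ is Hausdorff. It is compact, being covered by the compact sets obtained from the curves $(C_v\otimes\KK)^\an$ by removing the open discs $\{\val z_{v,e}>\ell_e/2\}$. Hence $Y=X^\an$ for a smooth projective connected curve $X$ (Appendix~\ref{A:alg}).

Identify $v$ with the point of $Y_v$ that lies in no residue disc. Then $Y\setminus V$ is the disjoint union of the annuli $A_e$ and the residue discs of the unmarked points. So $V$ defines a skeleton isometric to $\Gamma$, and the marked residue curve at each $v\in V$ is $C_v$.

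\emph{The pencil.} On $Y_v$ consider the meromorphic function $f_v=a_v+\varpi^{\rho(v)}g_v$. On $A_e$, equations \eqref{E:edge}, \eqref{E:normal} and \eqref{E:glue} give
\begin{equation}\label{E:match}
f_v=a_w+\varpi^{\rho(v)}z^m=a_w+\varpi^{\rho(w)}u^{-m}=f_w .
\end{equation}
So the $f_v$ define a nonconstant rational function $f$ on $X$. Using $\kappa\subset\KK$, regard $D_v$ as a divisor on $Y_v$; this is possible because it contains no marked point. Then $D=\sum_vD_v$ is effective of degree $d$ and specializes to $\mathcal{D}$. The poles of $f$ on $Y_v$ are the unmarked poles of $g_v$, with the same orders. By Definition~\ref{D:diag}(b), $H=\langle1,f\rangle$ lies in $H^0(X,\mathcal{O}(D))$.

\emph{The reductions.} At a vertex we have $[f-a_v]_v=g_v$, so $H$ reduces to $H_v$ by Lemma~\ref{L:disc}. Now let $p$ be the point of $e=vw$ at distance $s\in(0,\ell)$ from $v$. The residue curve of $X$ at $p$ is a projective line with coordinate $y=[z]_p$, marked at $\infty$ towards $v$ and at $0$ towards $w$. By \eqref{E:match} we have $[f-a_w]_p=y^m$, so $H$ reduces to $\langle1,y^m\rangle$.

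The given data at $p$ have the same form. Indeed $C_p$ is rational and $D_p=0$. By Definition~\ref{D:diag}(b) and solvability, a nonconstant $g\in H_p$ has just one pole, of order $m$, at the marked point towards $v$. After subtracting a constant, $g$ has a zero of order $m$ at the marked point towards $w$. Thus $g$ is the $m$-th power of a coordinate on $C_p$. Identifying this coordinate with $y$ matches the marked points and carries $H_p$ to $\langle1,y^m\rangle$. Doing so for every $p\notin V$ gives the required isomorphism of saturated metrized complexes.
\end{proof}

\section{Applications}\label{S:appl}

\subsection{Smoothings with a Prescribed Tree}
Proposition~\ref{P:tree} attaches an element of $\Lfour$ to every smoothing. Formula \eqref{E:centers} shows that all elements occur.

\begin{corollary}\label{C:trees}
Every $(T,\pi)\in\Lfour$ is isomorphic to the partition tree of a smoothing of $\DHp$.
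\end{corollary}

\begin{proof}
Let $T$ be globally compatible via $G$. We have seen that $G$ is admissible. Carry out the construction of Section~\ref{S:proof} with $L$ containing the heights of the root and of all branch points of $T$. Since $a_p=a_w$ for $p$ interior to an edge $vw$, the resulting function $f$ has $B_p=B(a_p,\rho(p))$ for all $p\in\Gamma$.

Suppose that $\rho(p)=\rho(q)$. All exponents in \eqref{E:centers} are less than $\rho(p)$, so $B_p=B_q$ if and only if $\eta_c(p)=\eta_c(q)$ for all $c\in L$ below $\rho(p)$. As in the proof of $(2)\Rightarrow(3)$, the directions that define $\eta_c(p)$ map to the direction taken at height $c$ by the path from the root to $\pi(p)$. If $\pi(p)=\pi(q)$, all these values therefore agree by \eqref{E:compat}. Otherwise the two paths part at some height $c\in L$ below $\rho(p)$, and \eqref{E:compat} gives $\eta_c(p)\neq\eta_c(q)$. So $\pi$ and $p\mapsto B_p$ have the same fibers. The induced homeomorphism of rooted trees preserves heights, and is therefore an isometry.
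\end{proof}

\subsection{Saturated Metrized Complexes of Compact Type}
The following result is \cite[Theorem 7.1]{LM18}, an analogue of a theorem of Eisenbud and Harris \cite{EH86}.

\begin{corollary}\label{C:compact}
If $\Gamma$ is a tree, then every diagrammatic pre-limit $g^1_d$ on $\mathfrak{C}$ is smoothable.
\end{corollary}

\begin{proof}
On a tree the multiplicities integrate to a solution $\rho$. For any adapted $V$ and any nonconstant $g_v\in H_v$, the equations \eqref{E:edge} can be solved one edge at a time. Now apply Proposition~\ref{P:plumb}.
\end{proof}

\appendix
\section{Berkovich Curves and Their Skeleta}\label{S:app}

We collect the standard facts used above. Let $X$ be a smooth projective connected curve over $\KK$.

\subsection{Skeleta, Specialization and Reduction}\label{A:skeleta}
See \cite{BPR13} and \cite[Section 4]{AB15}. Let $V\subset X^\an$ be a finite set of points of type 2 whose complement is a disjoint union of open discs and finitely many open annuli. The associated \emph{skeleton} $\Gamma$ has vertex set $V$ and one edge of length $\ell$ for each annulus $\{0<\val z<\ell\}$. Since the value group is $\RR$, every $p\in\Gamma$ is a valuation $\val_p$ of $\KK(X)$ whose residue field is the function field of a smooth projective $\kappa$-curve $C_p$. The points of $C_p(\kappa)$ correspond to the directions at $p$ in $X^\an$. Marking those that lie in $\Gamma$ gives the saturated metrized complex of the skeleton.

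The point $p$ at position $s$ on an edge is the valuation $\sum c_nz^n\mapsto\min_n(\val c_n+ns)$. There $C_p$ is a projective line whose coordinate is the residue of $\varpi^{-s}z$, and the points $0$ and $\infty$ mark the directions of increasing and decreasing $s$.

The components of $X^\an\setminus\Gamma$ are open discs, indexed by the unmarked points of the curves $C_p$. A point of $X(\KK)$ \emph{specializes} to the index of its disc, and this extends linearly to divisors. The \emph{reduction} of $h\in\KK(X)^\times$ at $p$ is the residue $[h]_p$ of $\varpi^{-\val_p(h)}h$; it is multiplicative in $h$. The reduction of a subspace $H$ is the $\kappa$-vector space formed by $0$ and the $[h]_p$ with $h\in H\setminus\{0\}$.

\subsection{The Slope Formula}\label{A:slope}
See \cite[Theorem 5.15]{BPR13} and \cite[Section 4]{AB15}. For $h\in\KK(X)^\times$, the function $p\mapsto\val_p(h)$ is continuous and piecewise affine on $\Gamma$, and its slope along $t\in\Tan_\Gamma(p)$ is the order of $[h]_p$ at $\red_p(t)$. The order of $[h]_p$ at an unmarked point $x$ is the degree of the part of $\divisor(h)$ that specializes to $x$.

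\subsection{Constant Curves}\label{A:constant}
Let $C$ be a smooth projective connected curve over $\kappa$, so that $C\otimes_\kappa R$ is a smooth model of $C\otimes_\kappa\KK$. By \cite[Proposition 2.4.4]{Ber90} and \cite[Proposition 2.2]{BL85}, the space $(C\otimes_\kappa\KK)^\an$ is the disjoint union of one point of type 2, with residue curve $C$, and one open unit disc attached to that point for each $x\in C(\kappa)$. This is the \emph{residue disc} of $x$, and a uniformizer $z$ of $C$ at $x$ is a coordinate on it. Power series over $\kappa$ converge on the open unit disc. So a formal uniformizer serves equally well, and each $g\in\kappa(C)$ is given on the disc by its Laurent expansion in $z$.

\subsection{Algebraicity}\label{A:alg}
Let $Y$ be a compact, Hausdorff, connected $\KK$-analytic space covered by open subsets of analytifications of smooth algebraic curves. Then $Y$ is the analytification of a smooth projective connected curve, and every meromorphic function on $Y$ is rational. Indeed, an irreducible separated quasi-compact rigid space of dimension one is affinoid or projective \cite{FM86}; see \cite[Section 1.6]{Ber93} for the passage between the two languages. The affinoid case is excluded because $Y$ has no boundary. The assertion about functions is GAGA \cite[Section 3.4]{Ber90}.

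\end{document}
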